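\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\title[Selection in Evans' approximation]{Selection in Evans' variational approximation of weak KAM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

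\begin{document}

\begin{abstract}
We study the normalized minimizers $u_k$ of
$\int_{\T^n}e^{kH(x,Du)}\,dx$, where $H$ is a Tonelli Hamiltonian.
Tran and Yu asked whether the whole family converges as $k\to\infty$.We prove that it does if $n\le2$, and if $n=3$ and $H$ is of class $C^4$,
and we characterize the limit by a family of minimality conditions.
Our proof uses curves truncated at level sets of the difference of two
limits, and time averages along these curves, resembling those in recent
work of Ni and Zavidovique on vanishing discount problems.
An example shows that, for every $n\ge3$, convergence fails for a
mechanical Hamiltonian of class $C^{2n-3}$. Thus the answer is positive
for all Tonelli Hamiltonians exactly when $n\le2$, and $C^4$ cannot be
replaced by $C^3$ in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^n=\R^n/\Z^n$ and let $H:\T^n\times\R^n\to\R$ be a Tonelli
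Hamiltonian. Its critical value is given by the formula
\[
c_0=\min_{w\in\Lip(\T^n)}\esssup_{\T^n}H(x,Dw),
\]
see \cite{CIPP}, and the functions realizing the minimum are the critical
subsolutions. Evans \cite{Evans} proposed to approximate this problem by
an integral one. For $k\ge1$, let $u_k$ be the minimizer of
\begin{equation}\label{evans}\tag{E$_k$}
\int_{\T^n}e^{kH(x,Du)}\,dx,\qquad
u\in W^{1,1}(\T^n),\quad\int_{\T^n}u\,dx=0.
\end{equation}
Under smoothness and growth assumptions, he proved that a subsequence of
$(u_k)$ converges uniformly to a critical subsolution that solves
Aronsson's equation, and that the normalized densities $e^{kH(x,Du_k)}$
accumulate on projected Mather measures. The approximation was developed
further in \cite{Evans2,BCG}, and the connection between absolute
minimizers and weak KAM theory was studied in \cite{Yu}.

The question of whether the whole family $(u_k)$ converges is Open
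Problem~1 in the recent paper of Tran and Yu \cite{TY}. Jensen's
uniqueness theorem \cite{Jensen} settles the corresponding question for
$p$-harmonic functions, but it has no analogue here. As observed in
\cite{TY}, for $H(x,p)=p^2+\sin^2x$ on $\R/2\pi\Z$, the three functions
$0$ and $\pm\sin x$ solve Aronsson's equation and have zero mean.
Nor does the problem reduce to a study of the Aubry set, as it does for
the vanishing discount limit \cite{DFIZ}. A limit of $(u_k)$ is in general
only a subsolution, and has to be identified in the regions where
$H(x,Du)<c_0$ as well. In dimension one the Euler--Lagrange equation of
\eqref{evans} can be integrated. We know of no general convergence result,
and of no counterexample, in higher dimensions.

In this paper, we answer the question of Tran and Yu. We work under the
following assumptions:
\begin{itemize}
\item[(H1)] $H\in C^2(\T^n\times\R^n)$, and $D^2_{pp}H$ is positive
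definite everywhere.
\item[(H2)] $H(x,p)/|p|\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
\end{itemize}
We write $L(x,q):=\max_p\{p\cdot q-H(x,p)\}$ and
$h(x):=\min_pH(x,p)=-L(x,0)$. For the convergence theorem, we also assume
\begin{itemize}
\item[(H3)] Either $n\le2$, or $n=3$ and $h\in C^4(\T^3)$.
\end{itemize}
The condition on $h$ holds whenever $H$ is of class $C^4$.
Let $\BB$ be the set of $u\in\Lip(\T^n)$ such that
\begin{equation}\label{balance}
\esssup_{\{u-w\in I\}}H(x,Du)\le\esssup_{\{u-w\in I\}}H(x,Dw)
\end{equation}
for every $w\in\Lip(\T^n)$ and every open interval $I\subset\R$.
The choice $I=\R$ shows that the elements of $\BB$ are critical
subsolutions, and the choices $I=(0,\infty)$ and $I=(-\infty,0)$ show that
they are absolute minimizers. Bounded intervals carry more information.
In the example above, $\pm\sin x$ violate \eqref{balance} with $w=0$ and
$I=(-\frac12,\frac12)$.

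\begin{theorem}\label{main}
Assume (H1)--(H3). Then $\BB$ contains exactly one function $u_\infty$
with zero mean, and $u_k$ converges uniformly to $u_\infty$ as
$k\to\infty$.
\end{theorem}

\begin{theorem}\label{example}
Let $n\ge3$. There exists $V\in C^{2n-3}(\T^n)$ such that, for all
sufficiently small $\eps>0$, the sequence $(u_k)_{k\in\mathbb N}$
associated with
\[
H(x,p)=\tfrac12|p+\eps e_1|^2+V(x)
\]
has two subsequences converging to different limits.
\end{theorem}

The first step towards Theorem~\ref{main} is valid in every dimension.
By an orbit we mean a solution $\gamma:\R\to\T^n$ of the Euler--Lagrange
equation of $L$. Its energy is the constant
$H(\gamma,D_qL(\gamma,\dot\gamma))$.

\begin{proposition}\label{structure}
Assume (H1)--(H2). The family $(u_k)$ is relatively compact in $C(\T^n)$,
and its accumulation points as $k\to\infty$ belong to $\BB$. If
$u,v\in\BB$, then every nonempty level set of $u-v$ contains an orbit
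$\gamma$ such that
\begin{equation}\label{calibration}
u(\gamma(t))-u(\gamma(s))=\int_s^t[L(\gamma,\dot\gamma)+\lambda]\,d\tau,
\qquad s<t,
\end{equation}
where $\lambda$ is the energy of $\gamma$.
\end{proposition}

\begin{corollary}\label{morse}
Let $n\ge1$, and let $V\in C^2(\T^n)$ have finitely many critical points.
If $H(x,p)=\frac12|p+P|^2+V(x)$ and $|P|$ is sufficiently small, then the
conclusion of Theorem~\ref{main} holds.
\end{corollary}

\begin{proof}
Choose $\phi\in C^\infty(\T^n;\R^n)$ whose differential is the identity
near the critical points of $V$. Then $X:=P-D(P\cdot\phi)$ satisfies
$|X|\le C|P||DV|$, with $C$ depending only on $V$. Let $u,v\in\BB$ and let
$\gamma$ be an orbit given by Proposition~\ref{structure}. Then
$\ddot\gamma=-DV(\gamma)$, and \eqref{calibration} reads
$(u\circ\gamma)'=|\dot\gamma|^2-P\cdot\dot\gamma$. Denote by
$\langle\cdot\rangle$ the limit of the averages over $[0,T]$, along a
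sequence $T\to\infty$ for which the limits below exist. The derivatives of
the bounded functions $(u+P\cdot\phi)(\gamma)$ and
$DV(\gamma)\cdot\dot\gamma$ have zero average, so
\[
\langle|\dot\gamma|^2\rangle=\langle X\cdot\dot\gamma\rangle
\le C|P|\langle|DV|^2\rangle^{1/2}\langle|\dot\gamma|^2\rangle^{1/2},
\qquad
\langle|DV|^2\rangle\le\|D^2V\|_\infty\langle|\dot\gamma|^2\rangle.
\]
If $C|P|\|D^2V\|_\infty^{1/2}<1$, both averages vanish, and $\gamma$
accumulates at a critical point of $V$. Thus the continuous function
$u-v$ takes finitely many values, and is constant.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} is related to the results of Mather
\cite{Mather03} and Fathi--Figalli--Rifford \cite{FFR} on the size of the
quotient Aubry set in dimension at most three. We borrow from them the
separate treatment of equilibria and moving orbits by arguments of Sard
type. Their theorems do not apply here. They concern the single energy
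level $c_0$, whereas the energy in Proposition~\ref{structure} may be
smaller than $c_0$ and is only an upper semicontinuous function of the
value of $u-v$.
\end{remark}

\begin{remark}
By Theorem~\ref{example}, no finite degree of smoothness guarantees
convergence in all dimensions. The example is not of class $C^\infty$.
For $C^\infty$ Hamiltonians in dimension $n\ge4$, we obtain only
Proposition~\ref{structure} and Corollary~\ref{morse}, and we do not know
whether convergence always holds.
\end{remark}

Our proof borrows the localization at level sets used by Ni and Zavidovique \cite{NZ} for
nonlinear vanishing discount problems; they credit a related truncation to
an unpublished manuscript of Fathi and Iturriaga. In \cite{NZ}, calibrated
curves are cut when the difference of two functions reaches a prescribed
level, and ordinary time averages along the remaining pieces give a Mather
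measure in the region where the difference is large. Here we cut both the
competitors in \eqref{evans} and the curves at two nearby levels of the
difference. We show that some of the truncated curves are long and have
small average action, and obtain an orbit inside a level set. In \cite{NZ}
the strict monotonicity of the discount then gives a contradiction. We use
instead the volume of thin tubes around the orbits, and this is where the
dimension enters.

\par\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{prelim} collects
standard facts. Proposition~\ref{structure} and Theorem~\ref{main} are
proved in Section~\ref{proof}, and Theorem~\ref{example} in
Section~\ref{example-section}. Appendix~\ref{app} contains a lemma on
semicontinuous functions of one variable.

\section{Preliminaries}\label{prelim}

For the following facts, see \cite{Fathi,FS}. Under (H1)--(H2), the
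Lagrangian $L$ is also $C^2$ and superlinear, and $D^2_{qq}L>0$.

Let $\Omega\subset\T^n$ be open and $F\in C(\Omega)$. A function
$w:\Omega\to\R$ is locally Lipschitz with $H(x,Dw)\le F(x)$ almost
everywhere if and only if
\begin{equation}\label{domination}
w(\gamma(t))-w(\gamma(s))\le\int_s^t[L(\gamma,\dot\gamma)+F(\gamma)]\,d\tau
\end{equation}
for every absolutely continuous curve $\gamma:[s,t]\to\Omega$.

By Tonelli's theorem, a sequence of curves on $[s,t]$ with bounded action
has a subsequence converging uniformly to an absolutely continuous curve,
and the action is lower semicontinuous along this subsequence. A Lipschitz
curve at which the first variation of the action vanishes is a $C^2$
solution of the Euler--Lagrange equation. Along an orbit, a bound on the
velocity gives a bound on the acceleration. The constant curve $x$ is an
orbit if and only if $Dh(x)=0$, and its energy is then $h(x)$.

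Finally, let $g$ be Lipschitz or in $W^{1,1}$, let $G\subset\R$ be a Borel
set, and let $\Psi$ be a primitive of $\mathbf 1_G$. Then
$D(\Psi\circ g)=\mathbf 1_G(g)Dg$ almost everywhere. We write $|A|$ for
the outer Lebesgue measure of $A$.

\section{Proof of Theorem~\ref{main}}\label{proof}

Assumption (H3) is used only in Sections~\ref{sec:equilibria}
and~\ref{sec:convergence}.

\subsection{Compactness}

The functional in \eqref{evans} is strictly convex and superlinear in
$Du$, so $u_k$ exists and is unique. By Jensen's inequality and comparison
with the zero function,
\[
\int_{\T^n}e^{H(x,Du_k)}\,dx\le
\Bigl(\int_{\T^n}e^{kH(x,Du_k)}\,dx\Bigr)^{1/k}\le e^{\max H(\cdot,0)}.
\]
Hence $(Du_k)$ is bounded in $L^s$ for every $s<\infty$. By Morrey's
inequality, $(u_k)$ is bounded and equicontinuous.

\begin{lemma}\label{constraints}
If $k_j\to\infty$ and $u_{k_j}\to u$ uniformly, then $u\in\BB$.
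\end{lemma}

\begin{proof}
Let $w\in\Lip(\T^n)$, let $I$ be an open interval, and suppose that
$H(x,Dw)\le\lambda$ almost everywhere on $\{u-w\in I\}$. Let $I'$ be an
open interval with compact closure in $I$, and let $\Psi$ be a primitive
of $\mathbf 1_{I'}$. Set $E_j:=\{u_{k_j}-w\in I'\}$, which is contained in
$\{u-w\in I\}$ for large $j$. The function $u_{k_j}-\Psi(u_{k_j}-w)$ has
gradient $Dw$ on $E_j$ and $Du_{k_j}$ elsewhere. By minimality,
\[
\int_{E_j}e^{k_jH(x,Du_{k_j})}\,dx\le\int_{E_j}e^{k_jH(x,Dw)}\,dx
\le e^{k_j\lambda}.
\]
A closed ball $B\subset\{u-w\in I'\}$ lies in $E_j$ for large $j$, and
Jensen's inequality gives
\[
\frac1{|B|}\int_BH(x,Du_{k_j})\,dx\le\lambda-\frac{\log|B|}{k_j}.
\]
By weak lower semicontinuity, the mean of $H(x,Du)$ on $B$ is at most
$\lambda$. Since $B$ and $I'$ are arbitrary, $H(x,Du)\le\lambda$ almost
everywhere on $\{u-w\in I\}$. This is \eqref{balance}, and the case $w=0$,
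$I=\R$ shows that $u$ is Lipschitz.
\end{proof}

It remains to compare two elements of $\BB$. For the rest of this section,
we fix $u,v\in\BB$ and set
\[
\zeta:=u-v,\qquad J:=\zeta(\T^n).
\]
For $r$ in the compact interval $J$, define
\[
\ell(r):=\inf_{\delta>0}\ \esssup_{\{|\zeta-r|<\delta\}}H(x,Du).
\]
The function $\ell$ is bounded and upper semicontinuous. Applying
\eqref{balance} to $u$ with $w=v$, and to $v$ with $w=u$, we see that
$\ell$ does not change if $u$ is replaced by $v$. At Lebesgue points of
$Du$ and $Dv$, we therefore have
\begin{equation}\label{level}
H(x,Du)\le\ell(\zeta),\qquad H(x,Dv)\le\ell(\zeta).
\end{equation}
Since $Du$ and $Dv$ are bounded, (H1) gives $\theta>0$ such that
\begin{equation}\label{midpoint}
h(x)\le H\Bigl(x,\frac{Du+Dv}2\Bigr)\le\ell(\zeta)-\theta|D\zeta|^2
\qquad\text{almost everywhere}.
\end{equation}

\subsection{Truncated curves}

Let $K\ge1$ and $0<\Delta\le1$. We say that $r\in J$ is
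\emph{$(K,\Delta)$-dominant} if
\[
\ell(s)\le\ell(r)+K|s-r|\qquad\text{for all }s\in J\text{ with }
|s-r|\le\Delta.
\]
In the next three lemmas, $r$ is $(K,\Delta)$-dominant, and we write
\[
\lambda:=\ell(r),\qquad\xi:=\zeta-r,\qquad\Omega_\delta:=\{|\xi|<\delta\}.
\]
By \eqref{level}, both $u$ and $v$ satisfy \eqref{domination} in
$\Omega_\Delta$ with $F=\lambda+K|\xi|$.

\begin{lemma}\label{no-strict}
Let $0<\delta\le\Delta$ and $\eta>0$. There is no locally Lipschitz
function $w$ on $\Omega_\delta$ with $H(x,Dw)\le\lambda-\eta$ almost
everywhere.
\end{lemma}

\begin{proof}
There is a point $x_0\in\{\xi=0\}$ such that the essential supremum of
$H(x,Du)$ on every neighborhood of $x_0$ is at least $\lambda$.
Otherwise, a finite covering of $\{\xi=0\}$ would contradict the
definition of $\ell(r)$.

Suppose that $w$ exists. After decreasing $\delta$, we may extend $w$ to a
Lipschitz function on $\T^n$, and we normalize it by $w(x_0)=u(x_0)$. For
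$N:=4K/\eta$ and $\eps>0$, set
\[
g:=\frac\xi2+\frac\eps2\sinh\bigl(N(u-w)\bigr),\qquad
\alpha:=\frac{\eps N}2\cosh\bigl(N(u-w)\bigr)\ge\frac{\eps N}2.
\]
Then $g(x_0)=0$ and
\[
D(u-g)=\Bigl(\frac12-\alpha\Bigr)Du+\frac12Dv+\alpha Dw.
\]
On the open set $\{|g|<\eps/4\}$, we have
$|\xi|\le\eps/2+\eps|\sinh(N(u-w))|\le3\alpha/N$. Choose $\eps$ so small
that $\alpha\le1/2$ and $3\alpha/N<\delta$ everywhere. By convexity,
almost everywhere on $\{|g|<\eps/4\}$,
\[
H\bigl(x,D(u-g)\bigr)\le\lambda+K|\xi|-\alpha\eta
\le\lambda-\frac{\alpha\eta}4\le\lambda-\frac{\eps K}2.
\]
Now apply \eqref{balance} with the competitor $u-g$ and
$I=(-\eps/4,\eps/4)$. We obtain $H(x,Du)\le\lambda-\eps K/2$ almost
everywhere near $x_0$, a contradiction.
\end{proof}

\begin{lemma}\label{curve}
There is a curve $\gamma:\R\to\{\xi=0\}$ satisfying \eqref{calibration},
with $|\dot\gamma|\le R$ almost everywhere. The constant $R$ depends only
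on $H$ and $u$.
\end{lemma}

\begin{proof}
For $j>1/\Delta$ and $x\in\Omega_{1/j}$, consider the backward curves from
$x$, truncated before $|\xi|$ reaches $1/j$, and set
\[
w_j(x):=\inf\left\{\int_{-T}^0\Bigl[L(\gamma,\dot\gamma)+\lambda-\frac1j\Bigr]d\tau:
\ T\ge0,\ \gamma:[-T,0]\to\Omega_{1/j},\ \gamma(0)=x\right\}\le0.
\]
If $w_j$ were bounded below, concatenation of curves would show that it
satisfies \eqref{domination} in $\Omega_{1/j}$ with $F=\lambda-1/j$,
contrary to Lemma~\ref{no-strict}. Hence there is a curve
$\gamma_j:[-T_j,0]\to\Omega_{1/j}$ for which the integral is at most $-j$.
Since $L$ is bounded below, $T_j\to\infty$, and the time averages satisfy
\[
\frac1{T_j}\int_{-T_j}^0[L(\gamma_j,\dot\gamma_j)+\lambda]\,d\tau\le\frac1j.
\]
The quantity
\[
\mathcal D_j(s,t):=\int_s^t\bigl[L(\gamma_j,\dot\gamma_j)+\lambda+K|\xi(\gamma_j)|\bigr]d\tau
-u(\gamma_j(t))+u(\gamma_j(s))
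\]
is nonnegative by \eqref{domination}, and it is additive with respect to
the time interval. Moreover,
\[
\frac{\mathcal D_j(-T_j,0)}{T_j}\le\eps_j:=\frac{1+K}j+\frac{2\|u\|_\infty}{T_j}
\longrightarrow0.
\]
Choose $N_j\to\infty$ with $2N_j\le T_j$ and $N_j\eps_j\to0$. Then
$\mathcal D_j\le4N_j\eps_j$ on some subinterval of length $2N_j$, which we
translate to $[-N_j,N_j]$. By Tonelli's theorem, a subsequence of the
translated curves converges locally uniformly to a curve
$\gamma:\R\to\{\xi=0\}$ for which the right-hand side of
\eqref{calibration} is at most the left-hand side. The reverse inequality
is \eqref{domination}. Finally, \eqref{calibration} gives
$L(\gamma,\dot\gamma)+\lambda\le\Lip(u)|\dot\gamma|$ almost everywhere.
Since $\lambda\ge\min h$ and $L$ is superlinear, this bounds
$|\dot\gamma|$.
\end{proof}

As $\zeta$ is constant along $\gamma$, equality \eqref{calibration} also
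holds for $v$. The next lemma uses the variations familiar from the proof
of Mather's graph theorem \cite{Mather91,Fathi}. The additional point is
that the term $K|\xi|$ can be absorbed.

\begin{lemma}\label{quadratic}
The curve $\gamma$ of Lemma~\ref{curve} is an orbit of energy $\lambda$.
Set $p(t):=D_qL(\gamma(t),\dot\gamma(t))$. There is $C_K\ge1$, depending
only on $K$, $H$ and $u$, such that for $w\in\{u,v\}$, $t\in\R$ and
$C_K|z|^2<\Delta$,
\begin{equation}\label{taylor}
|\xi(\gamma(t)+z)|\le C_K|z|^2,\qquad
|w(\gamma(t)+z)-w(\gamma(t))-p(t)\cdot z|\le C_K|z|^2.
\end{equation}
\end{lemma}

\begin{proof}
Set $\tau:=1/(8K)$ and
$\omega(\rho):=\sup\{|\xi(\gamma(t)+z)|:t\in\R,\ |z|\le\rho\}$. The
function $\omega$ is continuous, and $\omega(0)=0$. Let $\rho\le1$ satisfy
$\omega(\rho)<\Delta$, and let $|z|\le\rho$. The curves
\[
s\mapsto\gamma(s)+\frac{s-t+\tau}\tau z\quad\text{on }[t-\tau,t],\qquad
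s\mapsto\gamma(s)+\frac{t+\tau-s}\tau z\quad\text{on }[t,t+\tau]
\]
lie in $\Omega_\Delta$. By Taylor's formula, their actions exceed those of
the corresponding pieces of $\gamma$ by at most $p^-\cdot z+C|z|^2$ and
$-p^+\cdot z+C|z|^2$, respectively. Here the linear terms are the first
variations, so $p^\pm$ depend on $t$ but not on $z$, and $C\ge1$ depends
only on $K$, $R$ and $L$. Applying \eqref{domination} to these curves and
subtracting \eqref{calibration}, we get, for $w\in\{u,v\}$,
\begin{equation}\label{two-sided}
p^+\cdot z-e\le w(\gamma(t)+z)-w(\gamma(t))\le p^-\cdot z+e,
\qquad e:=C\rho^2+\frac{\omega(\rho)}8.
\end{equation}
Using this for $\pm z$ gives $|(p^--p^+)\cdot z|\le2e$. Subtracting the
inequalities for $u$ and $v$ then gives $|\xi(\gamma(t)+z)|\le4e$. Hence
$\omega(\rho)\le4C\rho^2+\omega(\rho)/2$, that is,
$\omega(\rho)\le C_K\rho^2$ with $C_K:=8C$. By continuity of $\omega$,
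this holds whenever $C_K\rho^2<\Delta$. With $\rho=|z|$, we now have
$e\le2C|z|^2$. Letting $z\to0$ yields $p^+=p^-$, and \eqref{two-sided}
gives \eqref{taylor} with $p^-$ in place of $p(t)$.

By \eqref{domination} and \eqref{calibration}, $\gamma$ minimizes the
action of $L+K|\xi|$ under small compactly supported variations. The
contribution of $K|\xi|$ is of second order by the first estimate in
\eqref{taylor}. Thus the first variation of the action of $L$ vanishes,
and $\gamma$ is an orbit. An integration by parts gives $p^-=p(t)$.
Finally, $Du(\gamma(t))=p(t)$, and differentiating \eqref{calibration}
gives $H(\gamma,p)=p\cdot\dot\gamma-L(\gamma,\dot\gamma)=\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
Only the last assertion remains. Let $r\in J$ be arbitrary, and let $r_K$
maximize $s\mapsto\ell(s)-K|s-r|$ on $J$. Then $r_K$ is $(K,1)$-dominant,
$\ell(r_K)\ge\ell(r)$, and $r_K\to r$ as $K\to\infty$. By upper
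semicontinuity, $\ell(r_K)\to\ell(r)$. The orbits associated with $r_K$ by
Lemmas~\ref{curve} and~\ref{quadratic} have velocities bounded by $R$. A
subsequence converges in $C^1_{\rm loc}$ to an orbit of energy $\ell(r)$,
which lies in $\{\zeta=r\}$ and satisfies \eqref{calibration}.
\end{proof}

\subsection{Equilibria}\label{sec:equilibria}

For a set $A$ of critical points of $h$, define
\[
\mathcal R(A):=\{\zeta(x):\ x\in A,\ h(x)=\ell(\zeta(x))\}.
\]
We write $\mathcal R$ for this set when $A$ consists of all the critical
points.

\begin{lemma}\label{equilibria}
Under (H3), $|\mathcal R|=0$.
\end{lemma}

\begin{proof}
Let $A$ be a nonempty set of critical points contained in a cube of side
$\delta$. Let $\omega(A)$ be the oscillation of $h$ on the union of the
segments with endpoints in $A$. We first show that
\begin{equation}\label{cube}
|\mathcal R(A)|\le C\delta\,\omega(A)^{1/2},
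\end{equation}
with $C$ independent of $A$. Set $\lambda:=\sup_Ah$ and
$G:=\{r\in J:\ell(r)\le\lambda\}$, and let $\Psi$ be a primitive of
$\mathbf 1_G$. By \eqref{midpoint},
\[
|D(\Psi\circ\zeta)|=\mathbf 1_G(\zeta)|D\zeta|
\le\theta^{-1/2}(\lambda-h)_+^{1/2}\qquad\text{almost everywhere}.
\]
The right-hand side is continuous, so this bound can be integrated along
every segment. Hence the oscillation of $\Psi\circ\zeta$ on $A$ is at most
$C\delta\,\omega(A)^{1/2}$. This oscillation is the measure of
$G\cap[\inf_A\zeta,\sup_A\zeta]$, a set that contains $\mathcal R(A)$.
This proves \eqref{cube}.

Let $N=2$ if $n\le2$ and $N=4$ if $n=3$, so that $h\in C^N$ and
$1+N/2\ge n$. For $1\le i\le N$, let $\mathcal C_i$ be the set where all
derivatives of $h$ of orders $1,\dots,i$ vanish. For $i<N$, the implicit
function theorem shows that $\mathcal C_i\setminus\mathcal C_{i+1}$ is
contained in countably many $C^1$ hypersurfaces.

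If $A\subset\mathcal C_N$, then $\omega(A)=o(\delta^N)$ uniformly, and
\eqref{cube} gives $|\mathcal R(A)|=o(\delta^n)$. Summing over a grid of
cubes, we obtain $|\mathcal R(\mathcal C_N)|=0$. If
$A\subset\mathcal C_{N-1}$, then $|\mathcal R(A)|\le C\delta^n$. Since
$\mathcal C_{N-1}\setminus\mathcal C_N$ is Lebesgue negligible, so is
$\mathcal R(\mathcal C_{N-1}\setminus\mathcal C_N)$. This completes the
proof for $n\le2$.

For $n=3$, it remains to treat $\mathcal C_1\setminus\mathcal C_3$. The
restriction of $h$ to a segment joining two critical points has zero
derivative at both ends, so its second derivative vanishes somewhere.
Since $h\in C^3$, it follows that $\omega(A)\le C\delta^3$ and
$|\mathcal R(A)|\le C\delta^{5/2}$ for $A\subset\mathcal C_1$. As
$\mathcal C_1\setminus\mathcal C_3$ has Hausdorff dimension at most $2$,
we obtain $|\mathcal R(\mathcal C_1\setminus\mathcal C_3)|=0$.
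\end{proof}

\subsection{Convergence}\label{sec:convergence}

We prove that $\zeta$ is constant. In dimension three, the argument below
plays the role of the borderline case of Sard's theorem for $C^{1,1}$
functions of two variables \cite{Bates}.

Suppose that $|J|>0$. Let $\nu$ be the image of Lebesgue measure under
$\zeta$, and let $\nu_m$ be the image of its restriction to
$\{0<|D\zeta|\le1/m\}$. Denote by $\nu'$ and $\nu_m'$ the derivatives of
their distribution functions, which exist almost everywhere. The sequence
$(\nu_m')$ is nonincreasing and $\int\nu_m'\le\nu_m(\R)\to0$, so
$\nu_m'\to0$ almost everywhere. By Lemmas~\ref{equilibria}
and~\ref{dominant}, we can choose $r\in J\setminus\mathcal R$ with the
following properties:
\begin{itemize}
\item $\nu'(r)$ and all the $\nu_m'(r)$ exist and are finite, and
$\nu_m'(r)\to0$;
\item there are $K\ge1$, $\Delta_j\to0^+$ and $(K,\Delta_j)$-dominant
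points $r_j$ such that $|r_j-r|\le\Delta_j$ and $\ell(r_j)\ge\ell(r)$.
\end{itemize}
Then $\lambda_j:=\ell(r_j)\to\ell(r)$. Let $\gamma_j$ be the orbit in
$\{\zeta=r_j\}$ given by Lemmas~\ref{curve} and~\ref{quadratic}. Below,
$C$ denotes constants independent of $j$.

If $\|\dot\gamma_j\|_\infty\to0$ along a subsequence, then a further
subsequence converges to a constant orbit of energy $\ell(r)$ in
$\{\zeta=r\}$. This is excluded because $r\notin\mathcal R$. The
accelerations are uniformly bounded. After translating time, we therefore
find $c>0$, $0<T\le1/(4R)$ and unit vectors $\mathbf n_j$ such that, for
large $j$,
\[
\dot\gamma_j(t)\cdot\mathbf n_j\ge c,\qquad t\in[0,T].
\]
Set $\rho_j:=(\Delta_j/(2C_K))^{1/2}$. Let $\mu_j$ be the image of the
normalized Lebesgue measure on $[0,T]\times B(0,\rho_j)$ under
$(t,z)\mapsto\gamma_j(t)+z$. By \eqref{taylor}, $\mu_j$ is carried by
$\{|\zeta-r_j|\le\Delta_j/2\}$. The curve $\gamma_j|_{[0,T]}$ has length
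at most $1/4$ and spends time at most $2\rho_j/c$ in any ball of radius
$\rho_j$. Thus the density of $\mu_j$ is at most $C\rho_j^{1-n}$. Since
$n\le3$,
\begin{equation}\label{density}
\mu_j(A)\le\frac C{\Delta_j}|A|\qquad\text{for every Borel set }A\subset\T^n.
\end{equation}
We will show that $\mu_j$ concentrates in a much thinner neighborhood of
the level $r_j$, and that this contradicts \eqref{density}.

Let $w:=(u+v)/2$. By Fubini's theorem, for almost every
$z\in B(0,\rho_j)$, the functions $u$ and $v$ are differentiable and
\eqref{midpoint} holds at $\gamma_j(t)+z$ for almost every $t$. For such
$z$, Fenchel's inequality gives
\begin{align*}
\theta\int_0^T|D\zeta(\gamma_j+z)|^2\,dt
&\le\int_0^T[L(\gamma_j+z,\dot\gamma_j)+\lambda_j+K\Delta_j]\,dt\\
&\qquad-w(\gamma_j(T)+z)+w(\gamma_j(0)+z).
\end{align*}
By \eqref{calibration} and \eqref{taylor}, the right-hand side is a linear
function of $z$ plus a term bounded by $C\Delta_j$. Averaging over $z$, we
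obtain
\begin{equation}\label{energy}
\int|D\zeta|^2\,d\mu_j\le C\Delta_j.
\end{equation}
For every $m$, \eqref{energy} and \eqref{density} give
\[
\mu_j(\{D\zeta\ne0\})\le Cm^2\Delta_j
+\frac C{\Delta_j}\nu_m([r-2\Delta_j,r+2\Delta_j]).
\]
Letting $j\to\infty$ and then $m\to\infty$, we get
$\mu_j(\{D\zeta\ne0\})\to0$. By \eqref{energy} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{flat}
\int|D\zeta|\,d\mu_j=o(\rho_j).
\end{equation}

Fix $0<\eta<1$. By \eqref{taylor}, the mean of $\zeta$ on
$B(\gamma_j(t),\eta\rho_j)$ differs from $r_j$ by at most
$\eta^2\Delta_j$. Apply Poincar\'e's inequality in
$B(\gamma_j(t),\rho_j)$, with the mean taken on this smaller ball, and
integrate in $t$. This yields
\[
\int|\zeta-r_j|\,d\mu_j\le\eta^2\Delta_j+C_\eta\rho_j\int|D\zeta|\,d\mu_j.
\]
Since $\eta$ is arbitrary, \eqref{flat} shows that the left-hand side is
$o(\Delta_j)$. Consequently,
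$\mu_j(\{|\zeta-r_j|\le\eta\Delta_j\})\to1$ for every $\eta\in(0,1)$.
On the other hand, by \eqref{density},
\[
\mu_j(\{|\zeta-r_j|\le\eta\Delta_j\})
\le\frac C{\Delta_j}\nu([r_j-\eta\Delta_j,r_j+\eta\Delta_j])
\longrightarrow2C\eta\,\nu'(r).
\]
For small $\eta$, this is a contradiction.

Thus any two elements of $\BB$ differ by a constant. By
Lemma~\ref{constraints}, the relatively compact family $(u_k)$ has a
single accumulation point as $k\to\infty$, and it is the element of $\BB$
with zero mean. Theorem~\ref{main} follows.

\section{An example}\label{example-section}

We prove Theorem~\ref{example}. The potential attains its maximum on a
closed curve containing a fractal arc. Such arcs go back to Whitney
\cite{Whitney}, and were used by Mather \cite{Mather04} to construct
nontrivial quotient Aubry sets. The function $u_k+\eps x_1$ must increase
by $\eps$ along the curve. We make the potential steeper near one half of
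the arc or the other, depending on the scale, so that this increase takes
place alternately on the two halves.

Fix real numbers $a,b,d,\beta$ such that
\[
2n-3<b<a<2d-2,\qquad d<n,\qquad1<\beta<a/b.
\]
Note that $a/b<4/3$. Since $1<d<n$, Assouad's generalized von Koch curves
\cite[Section~4]{Assouad} provide $\sigma:[0,1]\to\R^n$ with
\begin{equation}\label{koch}
C^{-1}|s-t|\le|\sigma(s)-\sigma(t)|^d\le C|s-t|,\qquad s,t\in[0,1].
\end{equation}
Restricting $\sigma$ to the interval between two points that realize the
diameter, and applying an affine reparametrization and a similarity, we may
assume that $\sigma(0)=0$, $\sigma(1)=e_1/4$, and that the arc has diameter
$1/4$. It then lies in the slab $\{0\le x_1\le1/4\}$. Set
\[
\Gamma_1:=\sigma([0,\tfrac12]),\qquad\Gamma_2:=\sigma([\tfrac12,1]),\qquad
\Gamma_3:=[\tfrac14e_1,e_1],\qquad
\KK:=(\Gamma_1\cup\Gamma_2\cup\Gamma_3)+\Z^n.
\]
Let $\varrho$ be a periodic regularized distance to $\KK$
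\cite[Chapter~VI]{Stein}. Thus $\varrho$ is comparable to
$\dist(\cdot,\KK)$, is smooth outside $\KK$, and satisfies
$|D^m\varrho|\le C_m\varrho^{1-m}$ there. By \eqref{koch}, the projection
of $\KK$ to $\T^n$ is covered by $Cs^{-d}$ balls of radius $s$, so
\begin{equation}\label{volume}
|\{x\in\T^n:\varrho(x)\le s\}|\le Cs^{n-d},\qquad0<s\le1.
\end{equation}

For $m\in\Z^n$, define $f(\sigma(t)+m):=t+m_1$, and $f:=1+m_1$ on
$\Gamma_3+m$. There is $A>0$ such that
\begin{equation}\label{holder}
|f(x)-f(y)|\le A|x-y|^d,\qquad x,y\in\KK.
\end{equation}
For $|x-y|\ge1/4$, this holds because $f-x_1$ is bounded. For two points
of the same translate of the arc, it follows from \eqref{koch}. The only
other nontrivial case is that of a point $y$ of an arc and a point $x$ of
an adjacent segment. Replacing $x$ by the common endpoint does not change
$f(x)$ and does not increase $|x-y|$, which gives \eqref{holder}.
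We extend $f$ to a locally Lipschitz function on $\R^n$ by
\[
f(x):=\min_{y\in\KK}\{f(y)+2^{d+1}A|x-y|^d\}.
\]
Then $f-x_1$ is periodic. Comparing a minimizer $y$ with a nearest point
of $\KK$ and using \eqref{holder}, we find
$|x-y|^d\le2\dist(x,\KK)^d$. Hence $|Df|\le C\varrho^{d-1}$ almost
everywhere.

Let $J_1:=[\frac15,\frac25]$ and $J_2:=[\frac35,\frac45]$. For $i=1,2$,
let $\phi_i$ be a primitive of $5\cdot\mathbf 1_{J_i+\Z}$. Choose
$\chi_i\in C^\infty(\T^n;[0,1])$ equal to $1$ on $\{f\in J_i+\Z\}$ and
with support in $\{f\in(\frac{i-1}2,\frac i2)+\Z\}$. The function
$w_i:=\eps(\phi_i\circ f-x_1)$ is periodic and Lipschitz, and
\begin{equation}\label{competitor}
|Dw_i+\eps e_1|\le C\eps\varrho^{d-1}\mathbf 1_{\{\chi_i=1\}}
\qquad\text{almost everywhere}.
\end{equation}
Since $2d-2>a$, we have $|Dw_i+\eps e_1|^2\le\varrho^a$ for all
sufficiently small $\eps$. We fix such an $\eps>0$.

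Let $k_1$ be a large integer, and set $k_{j+1}:=k_j^{10}$ and
$\delta_j:=k_j^{-1/a}$. Choose smooth functions
$\vartheta_j:[0,\infty)\to[0,1]$, equal to $1$ on
$[\delta_j^\beta,\delta_j^{1/2}]$ and supported in
$[\delta_j^\beta/2,2\delta_j^{1/2}]$, such that
$|\vartheta_j^{(m)}(s)|\le C_ms^{-m}$ uniformly in $j$. Their supports are
disjoint. Let $i(j)=1$ for odd $j$ and $i(j)=2$ for even $j$, and define
\[
V:=-\varrho^a-\varrho^b\sum_{j\ge1}\chi_{i(j)}\,\vartheta_j(\varrho).
\]
The potential $V$ does not depend on $\eps$. Outside $\KK$, we have
$|D^mV|\le C_m\varrho^{b-m}$. Since $b>2n-3$, it follows that
$V\in C^{2n-3}(\T^n)$.

Take $j$ large, and write $k=k_j$, $\delta=\delta_j$, $i=i(j)$ and
$U_j:=u_{k_j}+\eps x_1$. Subtract $\int e^{kV}$ from the functional and
compare $u_k$ with $w_i$. Using $s\le e^s-1\le se^s$, the inequality
$V+\varrho^a/2\le V/2$, and \eqref{competitor}, we obtain
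\[
\int_{\T^n}e^{kV}|DU_j|^2\,dx
\le C\int_{\{\chi_i=1\}}\varrho^{2d-2}e^{kV/2}\,dx.
\]
Where $\chi_i=1$ and $\varrho\ge\delta^\beta$, we have
$-kV\ge\min\{\delta^{\beta b-a},\delta^{-a/2}\}$. The contribution of this
region is therefore smaller than any power of $\delta$. Estimating the
remaining region by \eqref{volume}, we get
\begin{equation}\label{upper}
\int_{\T^n}e^{kV}|DU_j|^2\,dx\le C\delta^{\beta(n+d-2)}.
\end{equation}

Now let $\Gamma$ be one of $\Gamma_1,\Gamma_2,\Gamma_3$ other than
$\Gamma_i$, and let $\mathcal N$ be its $2\delta$-neighborhood. On
$\mathcal N$, we have $\varrho\le C\delta$ and $\chi_i=0$. Hence the terms
of index at most $j$ in the sum defining $V$ vanish on $\mathcal N$. The
other terms are supported in $\{\varrho\le2\delta^5\}$, where
$k\varrho^b\le1$. Thus $kV\ge-C$ on $\mathcal N$, and \eqref{upper} gives
\[
\|DU_j\|_{L^2(\mathcal N)}\le C\delta^{\beta(n+d-2)/2}.
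\]
By \eqref{koch}, the endpoints of $\Gamma$ are joined by a chain
$y_0,\dots,y_M\in\Gamma$ with $M\le C\delta^{-d}$ and
$|y_{l+1}-y_l|\le\delta$, such that the balls $B(y_l,2\delta)$ have
bounded overlap. Let $\bar U_l$ be the mean of $U_j$ on $B(y_l,\delta)$.
By the Poincar\'e and Cauchy--Schwarz inequalities,
\begin{align*}
|\bar U_M-\bar U_0|
&\le C\delta^{1-n/2}\sum_{l<M}\|DU_j\|_{L^2(B(y_l,2\delta))}\\
&\le C\delta^{(2-n-d)/2}\|DU_j\|_{L^2(\mathcal N)}
\le C\delta^{(\beta-1)(n+d-2)/2}.
\end{align*}
Since $\beta>1$ and $(u_k)$ is equicontinuous, the increment of $U_j$
between the endpoints of $\Gamma$ tends to zero.

The increments of $U_j$ along $\Gamma_1$, $\Gamma_2$ and $\Gamma_3$ add up
to $U_j(e_1)-U_j(0)=\eps$. We conclude that
\[
U_j(\sigma(1))-U_j(\sigma(\tfrac12))\longrightarrow
\begin{cases}0&\text{along odd }j,\\ \eps&\text{along even }j.\end{cases}
\]
Therefore, the subsequences $(u_{k_{2j+1}})$ and $(u_{k_{2j}})$ have no
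common accumulation point. By compactness, this proves
Theorem~\ref{example}.

\appendix
\section{Dominant points}\label{app}

The following lemma, used in Section~\ref{sec:convergence}, is a variant
of the classical Denjoy--Young--Saks theorem on Dini derivatives.

\begin{lemma}\label{dominant}
Let $\ell$ be a bounded upper semicontinuous function on a compact
interval $J$. For almost every $r\in J$, there exist $K\ge1$,
$\Delta_j\to0^+$ and $(K,\Delta_j)$-dominant points $r_j$ such that
$|r_j-r|\le\Delta_j$ and $\ell(r_j)\ge\ell(r)$.
\end{lemma}

\begin{proof}
Let $E$ be the set of points at which the conclusion fails. Each $r\in E$
has the following property for some $\delta(r)>0$: no point $s\in J$ with
$0<|s-r|<\delta(r)$ maximizes $\ell$ on $\{t\in J:|t-s|\le|s-r|\}$.
Indeed, a sequence $s_j\to r$ of such maximizers would give the conclusion
with $K=1$, $r_j=s_j$ and $\Delta_j=|s_j-r|$.

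The set $E$ is a countable union of sets $E'$ whose diameter is smaller
than $\delta(r)$ for every $r\in E'$. Let $a<b$ belong to such a set. The
function $\ell$ attains its maximum on $[a,b]$. It cannot do so at an
interior point, as we see by applying the property above to the nearer
endpoint. Hence
\begin{equation}\label{quasi}
\ell(s)<\max\{\ell(a),\ell(b)\},\qquad a<s<b,\quad a,b\in E'.
\end{equation}
Let $E^+$ be the set of $s\in E'$ for which some $a\in E'$ satisfies $a<s$
and $\ell(a)\le\ell(s)$. By \eqref{quasi}, $\ell$ is increasing on $E^+$.
By definition, it is decreasing on $E'\setminus E^+$.

Let $E''$ be either of these two sets, and extend $\ell|_{E''}$ to a
monotone function on $\R$. Almost every $r\in E''$ is both a point of
differentiability of this extension and a point of outer density of
$E''$. Suppose that such a point $r$ exists. For $s\ne r$ close to $r$,
there is $b\in E''$ such that $s$ lies strictly between $r$ and $b$, and
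$|b-r|\le2|s-r|$. By \eqref{quasi} and differentiability,
\[
\ell(s)\le\max\{\ell(r),\ell(b)\}\le\ell(r)+K|s-r|
\]
for some $K\ge1$ independent of $s$. The conclusion of the lemma then
holds with $r_j=r$, contrary to $r\in E$. Thus $|E''|=0$, and
consequently $|E|=0$.
\end{proof}

\end{document}
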